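\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}

\title{A short proof of the existence of unstable analytic quasi-periodic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farr\'e and Fayad that, in three or
more degrees of freedom, a real entire Hamiltonian can have a Lyapunov unstable
invariant torus with any frequency and with a polynomial normal form. We use
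one explicit perturbation, which does not depend on the frequency.
\begin{itemize}
\item[$i)$] Instability follows from the positivity of a time average, with no
inductive construction and no approximation of the flow.
\item[$ii)$] KAM stability is proved without any KAM theorem. It holds for all
non-resonant frequencies, and for the planar normal form as well as the
non-planar one.
\end{itemize}
\end{abstract}

\section{Introduction}

Consider Hamilton's equations $\dot\theta=\partial_rH$,
$\dot r=-\partial_\theta H$ on $\T^d\times\R^d$, where $\T=\R/\Z$ and
\begin{equation}\tag{$*$}\label{HH}
H(\theta,r)=\langle\omega,r\rangle+\cO(r^2),\qquad \omega\in\R^d .
\end{equation}
An orbit starting on $\cT_0=\T^d\times\{0\}$ stays there and moves with
velocity $\omega$. The question is whether the orbits that start close to
$\cT_0$ must stay close to it.

Farr\'e and Fayad \cite{FF} showed that for $d\ge3$ they need not, even if $H$
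is entire and its Birkhoff normal form is a polynomial. In their examples the
last action $s=r_d$ is conserved and acts as a parameter which moves the
frequency through resonances. They select a sequence of resonances adapted to
$\omega$ and add one Fourier mode for each, in the manner of Anosov and Katok.
Drift is proved for the partial sums, and each new mode is taken so small that,
by Gronwall's inequality, the drift already obtained survives. KAM stability is
then deduced from a theorem of Eliasson, Fayad and Krikorian \cite{EFK}.

Here we take \emph{all} the modes in two angles at once, \emph{with positive
coefficients}. Every resonance then finds its mode already present. On a
suitable orbit, the mean value of $\dot r_1$ is a sum of positive terms, one
for each resonant mode, and so $r_1$ tends to infinity. The selection of
resonances, its case distinctions, the induction and the comparison of flows
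all disappear. So does the appeal to \cite{EFK}: the series that gives the
normal form converges for most values of $s$, and its sum gives the invariant
tori.

We keep from \cite{FF} the shape of the Hamiltonian, the two frequency curves,
the use of growing powers of $s$, and the generating function of
Section~\ref{sec.bnf}. Linear drift along a resonance is a classical mechanism,
found in Moser \cite{M} and studied through averaging in \cite{BK,B}. The idea
that a perturbation with enough non-zero Fourier coefficients acts on a dense
set of resonances is Poincar\'e's \cite[Chapter V]{P}.

\section{Notations}

\begin{itemize}
\item We write $s=r_d$, and $e_1,\dots,e_d$ for the standard basis of $\R^d$.
A prime denotes the derivative in $s$. For $k\in\Z^d$ we put
$|k|=|k_1|+\dots+|k_d|$.
\item A function is \emph{real entire} if it is holomorphic on
$(\C/\Z)^d\times\C^d$ and real on $\T^d\times\R^d$.
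\item A vector $\alpha\in\R^d$ is \emph{non-resonant} if
$\langle m,\alpha\rangle\ne0$ for all $m\in\Z^d\setminus\{0\}$. A \emph{QP
torus} is an invariant analytic Lagrangian torus on which the flow is
analytically conjugate to a linear flow with non-resonant frequency.
\end{itemize}

\section{Background on normal forms and KAM stability}

As in \cite[Section 3]{FF}, a power series $N(r)$ is a \emph{normal form} of
$H$ if the formal identity
\begin{equation}\label{nf}
H(\theta,r+\partial_\theta f(\theta,r))=N(r)
\end{equation}
holds for some formal series $f=\cO(r^2)$ in $r$ whose coefficients are real
analytic functions of $\theta$, holomorphic in a common strip. For non-resonant
$\omega$ there is at most one normal form, and in that case it is called the
\emph{Birkhoff normal form} (BNF).

The torus $\cT_0$ is \emph{KAM stable} if QP tori accumulate on it with
Lebesgue density one. We shall check this in the following form: the QP tori
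contained in $U_\eps=\T^d\times[-\eps,\eps]^d$ fill a proportion of $U_\eps$
that tends to $1$ as $\eps\to0$.

\section{Statement of the main result}

The torus $\cT_0$ is \emph{Lyapunov unstable} if some neighbourhood of it is
left, in forward time, by orbits starting arbitrarily close to $\cT_0$. Smooth
examples go back to Douady \cite{D}. Analytic unstable elliptic equilibria were
constructed by Fayad \cite{F} for $d\ge4$; at non-resonant frequencies their
BNF diverges. For $d\ge5$, Fayad, Paradela, Saprykina and Seara \cite{FPSS}
have recently obtained unstable tori by analytic perturbation of non-degenerate
integrable systems, keeping the BNF up to any finite order. In \cite{FF} the
whole BNF is prescribed. It is one of the polynomials
\begin{align*}
\hat N(r)&=\langle\hat\omega(s),r\rangle, &
\hat\omega(s)&=(\omega_1+s,\omega_2,\dots,\omega_d),\\
\bar N(r)&=\langle\bar\omega(s),r\rangle, &
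\bar\omega(s)&=(\omega_1+s,\omega_2+s^2,\dots,\omega_{d-1}+s^{d-1},\omega_d).
\end{align*}

\begin{Main}\label{main}
Let $d\ge3$ and let $\omega\in\R^d$ be arbitrary. Take $N=\bar N$ or, provided
$(\omega_2,\dots,\omega_{d-1})\neq0$, take $N=\hat N$. Then there is a real
entire Hamiltonian of the form \eqref{HH}, with normal form $N$, for which
$\cT_0$ is Lyapunov unstable.

If $\omega$ is non-resonant, then both choices are allowed, $N$ is the BNF, and
$\cT_0$ is also KAM stable.
\end{Main}

This contains the main theorem of Farr\'e and Fayad \cite[Section 4.1]{FF},
where KAM stability is asserted for $\bar N$ and Diophantine $\omega$. For
$\hat N$, the coexistence of instability with a positive measure of tori is
mentioned in \cite[Remark 1]{FF} as a consequence of Herman's conjecture. Here
it is unconditional.

\begin{remark}\label{rem}
The proviso on $\hat N$ only concerns resonant vectors, for which the BNF is
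not defined. The construction of \cite{FF}, which is also carried out at
resonant vectors, needs it too: without it the divisors are $k_1(\omega_1+s)$,
and they have no isolated zero at small $s\ne0$. The proviso cannot simply be
deleted, because for $d=3$ and $\omega=0$ the normal form $\hat N$ forces
stability. We prove this in the appendix, which plays no part in the proof of
Theorem~\ref{main}. We make no claim about $\hat N$ at the other excluded
vectors.
\end{remark}

\section{Construction}

Let $K=\{(k_1,k_2,0,\dots,0)\in\Z^d : k_1\ge1\}$ and
\begin{equation}\label{V}
V(\theta,s)=\sum_{k\in K}a_k(s)\sin(2\pi\langle k,\theta\rangle),
\qquad a_k(s)=s^{10|k|}e^{-|k|^2}.
\end{equation}
When $N=\hat N$ we may permute the indices $2,\dots,d-1$ so that
$\omega_2\neq0$. Theorem~\ref{main} therefore follows from the next statement.

\begin{theorem}\label{th1}
Let $N=\bar N$, or let $N=\hat N$ and $\omega_2\ne0$. Then
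\[
H(\theta,r)=N(r)-V(\theta,s)
\]
has all the properties listed in Theorem~\ref{main}.
\end{theorem}

\section{Proofs}

Write $N(r)=\langle\nu(s),r\rangle$, where $\nu$ is $\hat\omega$ or
$\bar\omega$. For $k\in K$ put
\[
\lambda_k(s)=\langle k,\nu(s)\rangle=
\begin{cases}
\langle k,\omega\rangle+k_1s & \text{if } N=\hat N,\\
\langle k,\omega\rangle+k_1s+k_2s^2 & \text{if } N=\bar N.
\end{cases}
\]

\subsection{Convergence}\label{sec.conv}

For complex $s,\theta$ with $|s|\le R$ and $|\mathrm{Im}\,\theta_j|\le R$, the
term of index $k$ in \eqref{V} is bounded by
$(R^{10}e^{2\pi R})^{|k|}e^{-|k|^2}$, which is summable. So $H$ is real entire,
and it has the form \eqref{HH}. Its equations of motion are
\begin{equation}\label{motion}
\dot\theta=\nu(s)+\big(\langle\nu'(s),r\rangle-\partial_sV\big)e_d,
\qquad \dot r=\partial_\theta V .
\end{equation}
Since $d\ge3$ and $V$ depends only on $(\theta_1,\theta_2,s)$, the action $s$
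is constant, and $\langle k,\theta\rangle$ moves with constant speed
$\lambda_k(s)$ for every $k\in K$. One then finds $r$ and $\theta_d$ by
integration, so the flow is complete.

\subsection{Diffusion}

\begin{proposition}\label{prop.diff}
There are arbitrarily small $s>0$ such that $r_1(t)\to+\infty$ as
$t\to+\infty$ on the orbit of $(\theta,r)=(0,se_d)$.
\end{proposition}

\begin{proof}
On this orbit $\dot r_1=2\pi\sum_{k\in K}k_1a_k(s)\cos(2\pi\lambda_k(s)t)$.
The series converges uniformly in $t\in\R$, so it can be averaged term by term:
\begin{equation}\label{drift}
\lim_{t\to\infty}\frac{r_1(t)}{t}
=2\pi\sum_{k\in K,\ \lambda_k(s)=0}k_1a_k(s).
\end{equation}
For $s>0$ every term is positive, and we only need the sum to be non-empty.
The ratio $\nu_1(s)/\nu_2(s)$ is $(\omega_1+s)/\omega_2$ or
$(\omega_1+s)/(\omega_2+s^2)$. On every small interval $(0,\eps)$ it is
continuous and non-constant, so at some point $s$ it takes a rational value
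$-k_2/k_1$ with $k_1\ge1$. At that point $\lambda_k(s)=0$.
\end{proof}

\subsection{Birkhoff normal forms}\label{sec.bnf}

\begin{proposition}\label{prop.bnf}
$N$ is a normal form of $H$.
\end{proposition}

\begin{proof}
Set
\begin{equation}\label{f}
f(\theta,s)=-\sum_{k\in K}b_k(s)\cos(2\pi\langle k,\theta\rangle),
\qquad b_k=\frac{a_k}{2\pi\lambda_k}.
\end{equation}
Since $\lambda_k'(0)=k_1\ne0$, the divisor $\lambda_k$ has at most a simple
zero at $0$. Hence $b_k$ is analytic at $0$ and is $\cO(s^{10|k|-1})$. Only
finitely many $k$ contribute to each power of $s$, so $f=\cO(s^2)$ is a formal
series whose coefficients are trigonometric polynomials. By construction
\begin{equation}\label{coh}
\langle\nu(s),\partial_\theta f\rangle=V .
\end{equation}
Adding $\partial_\theta f$ to $r$ does not change $s$, and therefore
\[
H(\theta,r+\partial_\theta f)
=N(r)+\langle\nu(s),\partial_\theta f\rangle-V=N(r). \qedhere
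\]
\end{proof}

\subsection{KAM stability}

\begin{proposition}\label{prop.kam}
If $\omega$ is non-resonant, the QP tori contained in $U_\eps$ fill a
proportion $1-\cO(\eps)$ of $U_\eps$.
\end{proposition}

\begin{proof}
\emph{Good levels.} For $0<\eps<1/2$ let
\[
G_\eps=\{s\in[-\eps,\eps] : |\lambda_k(s)|\ge\eps^{4|k|}\text{ for all }k\in K\}.
\]
Each $\lambda_k$ is a polynomial of degree one or two whose leading coefficient
is a non-zero integer. So $|\lambda_k(s)|<\eps^{4|k|}$ forces $s$ to be within
$\eps^{2|k|}$ of one of its complex roots. It follows that
\[
\Leb(G_\eps)\ge2\eps-4\sum_{k\in K}\eps^{2|k|}=2\eps-\cO(\eps^2).
\]

\emph{The tori.} Fix $s\in G_\eps$. Since $|\lambda_k'(s)|\le|k|$, we have
$|b_k(s)|+|b_k'(s)|\le2|k|\eps^2e^{-|k|^2}$. Thus \eqref{f} and
\[
g(\theta,s)=-\sum_{k\in K}b_k'(s)\cos(2\pi\langle k,\theta\rangle)
\]
converge to entire functions of $(\theta_1,\theta_2)$, the identity \eqref{coh}
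holds, and $|\partial_\theta f|\le C\eps^2$ with an absolute constant $C$. On
the invariant level $\{r_d=s\}$ take the analytic coordinates
\[
\varphi=\theta+g\,e_d,\qquad c=r-\partial_\theta f .
\]
By \eqref{motion} and \eqref{coh},
$\dot c=\partial_\theta\big(V-\langle\nu,\partial_\theta f\rangle\big)=0$.
Moreover $\nabla N(c)=\nu+\langle\nu',c\rangle e_d$, so
$\dot\varphi-\nabla N(c)$ is $e_d$ multiplied by
\[
\langle\nu',\partial_\theta f\rangle+\dot g-\partial_sV
=\sum_{k\in K}\big(2\pi\lambda_k'b_k+2\pi\lambda_kb_k'-a_k'\big)
\sin(2\pi\langle k,\theta\rangle).
\]
This vanishes because $2\pi\lambda_kb_k=a_k$. Hence, for every $c\in\R^d$ with
$c_d=s$, the Lagrangian graph $\Gamma_c=\{r=c+\partial_\theta f(\theta,s)\}$ is
invariant, and the flow on it is $\dot\varphi=\nabla N(c)$.

\emph{Their measure.} For $m\in\Z^d\setminus\{0\}$ the polynomial
$\langle m,\nabla N(c)\rangle$ equals $\langle m,\omega\rangle\neq0$ at $c=0$.
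So $\nabla N(c)$ is non-resonant for almost every $c$. If $c_d\in G_\eps$ and
$|c_j|\le\eps-C\eps^2$ for $j<d$, then $\Gamma_c\subset U_\eps$. For fixed
$\theta$ and $s$, the map $c\mapsto c+\partial_\theta f$ is a translation of
the first $d-1$ coordinates. By Fubini's theorem, for small $\eps$ the QP tori
among these $\Gamma_c$ cover a set of measure
\[
\Leb(G_\eps)\,(2\eps-2C\eps^2)^{d-1}=(1-\cO(\eps))\,\Leb(U_\eps). \qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th1}]
Section~\ref{sec.conv} shows that $H$ is real entire and of the form
\eqref{HH}. Propositions \ref{prop.diff}, \ref{prop.bnf} and \ref{prop.kam}
give, in turn, Lyapunov instability, the normal form and KAM stability.
\end{proof}

\appendix
\section{The normal form $\hat N$ at zero frequency}

This appendix serves only to justify Remark~\ref{rem}. De la Llave and
Saprykina \cite{LS} proved that a convergent normalization exists at zero
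frequency when the normal form is an analytic function of a non-degenerate
quadratic form. The form $r_1r_3$ is degenerate on $\R^3$, so we give a
separate argument, by Cauchy's method of majorants.

\begin{proposition}
Let $d=3$ and $\omega=0$. If a real analytic $H$ of the form \eqref{HH} has the
normal form $\hat N=r_1r_3$, then $\cT_0$ is Lyapunov stable.
\end{proposition}

\begin{proof}
By \eqref{nf}, $H=r_1r_3+P$ with $P=\cO(r^3)$, and $f$ generates a formal
symplectic map $\Psi(\varphi,c)=(\varphi+u,c+v)$ with $u=\cO(c)$, $v=\cO(c^2)$
and $H\circ\Psi=\hat N$. Its coefficients are holomorphic in a common strip.
It carries the vector field $L=c_3\partial_{\varphi_1}+c_1\partial_{\varphi_3}$
of $\hat N$ to that of $H$, which means that
\begin{equation}\label{conj}
Lu=(v_3,0,v_1)+\partial_rP\circ\Psi,\qquad Lv=-\partial_\theta P\circ\Psi .
\end{equation}
Let $[\,\cdot\,]$ be the mean over $(\varphi_1,\varphi_3)$. The formal map
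$(\varphi+[u],c+[v_2]e_2)$ preserves $L$ and commutes with translations of
$(\varphi_1,\varphi_3)$. Composing $\Psi$ on the right with its inverse, we
keep \eqref{conj} and obtain $[u]=0$ and $[v_2]=0$. Averaging \eqref{conj} then
gives $([v_3],0,[v_1])=-[\partial_rP\circ\Psi]$.

Let $B\subset\C^3$ be the closed polydisc with centre $(2,0,2i)$ and radius
$1/2$. For $c\in B$ and $(k_1,k_3)\in\Z^2\setminus\{0\}$ we have
$|k_1c_3+k_3c_1|\ge1$. Hence $\|h-[h]\|\le\|Lh\|$ for the algebra norm
$\|h\|=\sum_{k\in\Z^3}|\hat h_k|e^{\sigma|k|}$. Here $\sigma>0$ is small and
fixed, and the norm of a vector is the sum of the norms of its components.
Evaluate
\[
u,\qquad t^{-1}v,\qquad t^{-2}\partial_rP\circ\Psi,\qquad
t^{-3}\partial_\theta P\circ\Psi
\]
at $(\varphi,tc)$ with $c\in B$, and call $u^{(n)},v^{(n)},p^{(n)},q^{(n)}$
their coefficients of $t^n$. By the above, for $n\ge1$,
\[
\|v^{(n)}\|\le\|p^{(n-1)}\|+\|q^{(n-1)}\|,\qquad
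\|u^{(n)}\|\le\|v^{(n)}\|+\|p^{(n-1)}\|.
\]
The functions $t^{-2}\partial_rP$ and $t^{-3}\partial_\theta P$, evaluated at
$(\varphi+x,t(c+y))$, are holomorphic and bounded for small $t,x,y$ and
$\mathrm{Im}\,\varphi$, uniformly in $c\in B$. By Cauchy's estimates, the
series $W=\sum_{n\ge1}(\|u^{(n)}\|+\|v^{(n)}\|)t^n$ is therefore dominated
coefficientwise by $Mt/(1-M(t+W))$, for a constant $M$ independent of $c$. By
induction on $n$, $W$ is dominated by the analytic solution of
$Z=Mt/(1-M(t+Z))$, $Z(0)=0$. So $\|u^{(n)}\|+\|v^{(n)}\|\le M_1^n$ on $B$ for
some $M_1$.

Now $u^{(n)}$ and $v^{(n)}$ are the homogeneous parts of $u$ and $v$ of degrees
$n$ and $n+1$ in $c$. Expanding these polynomials at the centre of $B$ and
using Cauchy's estimates again, we get a bound $M_2^n$ on the unit polydisc.
Thus $\Psi$ converges near $\cT_0$. It is real, and it fixes $\cT_0$ pointwise
with invertible differential. So it conjugates the flows of $\hat N$ and $H$
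near $\cT_0$, and stability follows because the flow of $\hat N$ preserves $c$.
\end{proof}

\end{document}
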